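\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\sub}[1]{\par\vspace{1ex}\refstepcounter{subsection}\noindent\textbf{\thesubsection. #1. }}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathfrak N}
\newcommand{\LINH}{\mathsf{LINH}}
\newcommand{\NLIN}{\mathsf{NLIN}}
\newcommand{\LINSP}{\mathsf{LINSPACE}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\paraAC}{\mathsf{para}\text{-}\mathsf{AC}^0}
\newcommand{\ptruth}{\ensuremath{p\text{-}\Delta_0\text{-}\textsc{Truth}}}
\newcommand{\num}{\mathit{num}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\tg}{\mathit{tag}}
\newcommand{\Sat}{\mathit{Sat}}
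\newcommand{\Fail}{\mathit{Fail}}
\newcommand{\Wrong}{\mathit{Wrong}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{$\Delta_0$ truth, $\Delta_1$-induction\\ and the end extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that lower bounds on the complexity of $\Delta_0$ truth answer three old questions about $\Sigma_1$-collection in the absence of exponentiation. Suppose that nondeterministic linear time has no universal $\Delta_0$-formula, not even on infinitely many input lengths, or that the linear time hierarchy collapses. Then $I\Delta_1$ does not prove $B\Sigma_1$, which answers a question of Paris in the usual language of arithmetic. Suppose instead that the polynomial hierarchy does not collapse in subexponential time, again not even on infinitely many input lengths. Then some countable model of $B\Sigma_1$ has no proper end extension to a model of $I\Delta_0$. Under each of these hypotheses $I\Delta_0+\neg\exp$ does not prove $B\Sigma_1$.
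\end{abstract}

\section{Introduction}

\sub{Lower bounds on $\Delta_0$ truth}
In their study of what bounded arithmetic can prove with little or no exponentiation, Chen, M\"uller and Yokoyama~\cite{cmy} consider the following parameterized problem.
\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\ptruth}\\
\textit{Instance:}& a $\Delta_0$-formula $\varphi(x)$ and a number $n$, written in unary.\\
\textit{Parameter:}& $|\varphi|$.\\
\textit{Problem:}& Is $\varphi(n)$ true?
\end{tabular}}
\end{center}
They prove that it is not in $\paraAC$, and that \emph{upper} bounds on it separate $\NE$ from the linear time hierarchy $\LINH$. One such upper bound would follow if $I\Delta_0$ proved a weak form of the MRDP theorem. We ask what further \emph{lower} bounds imply. It turns out that they decide three long-standing problems on weak arithmetic.

The lower bound of~\cite{cmy} rests on the fact that no single $\Delta_0$-formula evaluates all the others. Let $\num(u)$ be the number with binary expansion $1u$. Call a $\Delta_0$-formula $\theta(x,y)$ \emph{infinitely often universal} for a class of problems if for every $Q$ in the class there are $e\in\N$ and infinitely many $m$ such that for all $u\in\{0,1\}^m$
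\[
u\in Q\iff \N\models\theta(\num(u),e).
\]
There is no such formula for $\LINH$: diagonalize against $\theta(\cdot,e)$ on the strings that end in exactly $e$ zeros. Our first hypothesis is that this remains true for the first level of $\LINH$, nondeterministic linear time $\NLIN$.
\begin{enumerate}
\item[(H1)] No $\Delta_0$-formula is infinitely often universal for $\NLIN$.
\end{enumerate}
If (H1) fails, then there is one constant $c$ such that every problem in $\NLIN$ can be solved in space $cm$ on infinitely many lengths $m$. It is asked in~\cite{cmy} whether $\ptruth$ is in parameterized logarithmic space. So (H1) follows if the answer is negative for $\NLIN$ predicates and almost all lengths.

Our second hypothesis is a subexponential, almost everywhere form of the non-collapse of the polynomial hierarchy $\PH$.
\begin{enumerate}
\item[(H2)] For every $i$ there are $Q\in\PH$ and $\delta>0$ such that no $\Sigma_i$-machine running in time $2^{m^\delta}$ decides $Q$ on infinitely many input lengths $m$.
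\end{enumerate}
It holds if, for every $i$, some slice of $\ptruth$ is hard at almost all bit lengths of $n$ for $\Sigma_i$-machines running in time linear in $n$. This is far more than (H2) asks for.

\sub{$\Delta_1$-induction}
The collection scheme $B\Sigma_1$ implies the induction scheme $I\Delta_1$, and Paris asked whether the two are equivalent (see~\cite{ck}). Slaman~\cite{slaman} proved that they are if exponentiation is total. Thapen~\cite{thapen} reduced this assumption drastically: it suffices that $x^y$ exists for some $y$ such that $x$ is bounded by a primitive recursive function of $y$. In particular the axiom $\Omega_1$, the totality of $x^{\log x}$, is enough.

One might expect that the assumption can be removed altogether. Our main result is that it cannot, unless (H1) fails. We write $\Pi_1(\N)$ for the set of true $\Pi_1$-sentences.

\begin{theo}\label{thm:paris}
Assume that \textup{(H1)} holds or that $\LINH$ collapses. Then
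\[
\Pi_1(\N)+I\Delta_1+\neg\Omega_1
\]
has a model in which $B\Sigma_1$ fails. In particular, $I\Delta_1$ does not prove $B\Sigma_1$.
\end{theo}

This ties Paris's problem to the two questions at the center of~\cite{cmy}.

\begin{cor}\label{cor:paris}\
\begin{enumerate}\itemsep=0pt
\item[(i)] If $I\Delta_0$ proves the MRDP theorem, then $I\Delta_1$ does not prove $B\Sigma_1$.
\item[(ii)] If $I\Delta_1$ proves $B\Sigma_1$, then $\LINSP\not\subseteq\LINH$, and hence $\NE\not\subseteq\LINH$.
\end{enumerate}
\end{cor}

\sub{End extensions}
By Paris and Kirby~\cite{pk}, a model of $I\Delta_0$ that has a proper end extension to a model of $I\Delta_0$ satisfies $B\Sigma_1$. The \emph{end extension problem} asks whether the converse holds for countable models.

Wilkie and Paris~\cite{wp} showed that it holds for models of $\exp$. They also showed that it fails if $I\Delta_0$ proves the collapse of the hierarchy of bounded formulas, or if $I\Delta_0+\neg\exp$ proves $B\Sigma_1$. Both assumptions are believed to be false. Adamowicz~\cite{adam} gave an unconditional counterexample to a variant in which the extension must also satisfy $\Omega_1$ and a certain $\Pi_1$-sentence. We answer the original question under a hypothesis of non-collapse.

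\begin{theo}\label{thm:end}
Assume \textup{(H2)}. Then there is a countable model of $\Pi_1(\N)+\Omega_1+B\Sigma_1$ that has no proper end extension to a model of $I\Delta_0$.
\end{theo}

\sub{Collection from the failure of exponentiation}
Whether $I\Delta_0+\neg\exp$ proves $B\Sigma_1$ is a second problem from~\cite{wp}. Adamowicz, Ko{\l}odziejczyk and Paris~\cite{akp} show that it does not under various assumptions. One of them is that the exponential size parameter in Lessan's truth definition for $\Delta_0$-formulas is optimal. Theorem~\ref{thm:paris} gives a negative answer under (H1), and the proof of Theorem~\ref{thm:end} gives one from subexponential hardness.

\begin{theo}\label{thm:coll}
Assume \textup{(H2)}. Then $\Pi_1(\N)+\Omega_1+\neg\exp$ does not prove $B\Sigma_1$.
\end{theo}

All three theorems are conditional. We do not settle these problems outright, nor the provability of MRDP, nor $\NE$ versus $\LINH$. Some hypothesis is to be expected: by work of Ko{\l}odziejczyk~\cite{kol}, the first conclusion of Theorem~\ref{thm:paris} implies $\LINH\ne\PH$.

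\sub{Outline}
Section~\ref{sec:prelim} collects the facts that we use.

Section~\ref{sec:paris} proves Theorem~\ref{thm:paris}. The easy witness method of Kabanets~\cite{kab} turns (H1) into a supply of incompressible strings. We use them as keys for a sequence of tests, built on the subspace evasive sets of Dvir and Lovett~\cite{dl}. A large definable set of numbers that pass a test would reveal its key. This lets us add the elements that $\Delta_1$-induction requires without adding an element that collection requires.

Section~\ref{sec:end} proves Theorems~\ref{thm:end} and~\ref{thm:coll}. The idea of using the hardness of $\Delta_0$ truth to keep a $\Delta_0$-type uncoded comes from an argument presented in~\cite{akp}. We apply it at infinitely many decreasing scales at once, so that every proper end extension reaches a truth definition for one of them.

The final section discusses the role of the hypotheses.

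\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{hp} for formal arithmetic and to~\cite{arora} for complexity theory.

\sub{Formal arithmetic}
The language is $\{+,\times,0,1,<\}$. The length of the binary expansion of $x$ is $|x|$, and $\bit(x,j)$ is its $j$-th bit. These functions, and exponentiation, have $\Delta_0$-definable graphs with the usual properties provable in $I\Delta_0$. The theory $\Pi_1(\N)$ implies $I\Delta_0$.

The theory $B\Sigma_1$ is $I\Delta_0$ together with
\[
\forall x{<}c\,\exists y\,\theta(x,y)\to\exists z\,\forall x{<}c\,\exists y{<}z\,\theta(x,y)
\]
for $\Delta_0$-formulas $\theta$. The theory $I\Delta_1$ is $I\Delta_0$ together with
\[
\forall x\big(\sigma(x)\leftrightarrow\pi(x)\big)\wedge\sigma(0)\wedge\forall x\big(\sigma(x)\to\sigma(x+1)\big)\to\forall x\,\sigma(x)
\]
for $\Sigma_1$-formulas $\sigma$ and $\Pi_1$-formulas $\pi$. Parameters are allowed in both schemes. A proper initial segment of a model of $I\Delta_0$ that is closed under addition and multiplication satisfies $B\Sigma_1$.

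We need Lessan's truth definition; see~\cite{pd} and~\cite[Theorem~V.5.4]{hp}.

\begin{theo}[\cite{lessan}]\label{thm:sat}
There is a $\Delta_0$-formula $\Sat$ such that for every $\Delta_0$-formula $\varphi(x,y)$ there is $c\in\N$ such that $I\Delta_0$ proves
\[
x\le y\ \wedge\ 2\le y\ \wedge\ 2^{y^c}\le z\ \to\ \big(\Sat(\code{\varphi},x,y,z)\leftrightarrow\varphi(x,y)\big).
\]
\end{theo}

Throughout, $\NN$ is an $\aleph_1$-saturated elementary extension of $\N$, and $n\in\NN$ is nonstandard. \emph{Finite} means of standard size.

For $A\subseteq\NN$, the \emph{hull} $H(A)$ is the set of elements that are $\Delta_0$-definable with parameters from $A$ and bounded by a term in such parameters. By the least number principle, $H(A)$ is a $\Delta_0$-elementary substructure of $\NN$, so it satisfies $\Pi_1(\N)$. A finite set that is $\Delta_0$-definable over $H(A)$ and bounded by an element of $H(A)$ is contained in $H(A)$. Every element of $H(A\cup\{b\})$ is $F(b)$ for a total function $F$ that is bounded by a term and has a $\Delta_0$ graph, both with parameters from $A$.

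\sub{Classical complexity}
The $\Delta_0$-definable relations are exactly those in $\LINH$~\cite{wrathall}. By padding, for every $Q\in\PH$ there are a $\Delta_0$-formula $\varphi$ and $c\ge2$ such that for all $u\in\{0,1\}^m$ and $y\ge2^{m^c}$
\begin{equation}\label{eq:pad}
u\in Q\iff\N\models\varphi(\num(u),y).
\end{equation}
Iterated addition, iterated multiplication and division of binary numbers are computable in logarithmic space~\cite{hab}.

Relations in logarithmic space are $\Delta_0$-definable. We use this theorem of Nepomnja\v{s}\v{c}i\u{\i} in the following form. The usual proof applies, because the input is consulted only in the formula that describes a single step.

\begin{lem}[\cite{nep}]\label{lem:nep}
Let $Q$ be decidable in logarithmic space and let $\chi(j,\bar x)$ be a $\Delta_0$-formula. There is a $\Delta_0$-formula in the variables $\bar x,\ell,z$ which, for $\ell\le|z|^3$, expresses that the string of truth values of $\chi(0,\bar x),\ldots,\chi(\ell-1,\bar x)$ belongs to $Q$.
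\end{lem}

Finally, suppose that $\LINH$ collapses. Then a universal $\Sigma_i$-machine yields a $\Delta_0$-formula $\lambda$ such that every $\Delta_0$-formula $\varphi(v)$ has an index $e\ge1$ with
\begin{equation}\label{eq:univ}
\N\models\varphi(v)\leftrightarrow\lambda(e,v,z)\qquad\text{for all $v$ and all $z\ge(v+2)^e$}
\end{equation}
(see~\cite{pd}).

\section{$\Delta_1$-induction versus $\Sigma_1$-collection}\label{sec:paris}

In this section we first extract hard strings from the hypothesis of Theorem~\ref{thm:paris}. We then use them to define an instance of collection, and build a model of $I\Delta_1$ in which this instance fails.

\sub{Hard strings}
Let $\theta(j,d)$ be a $\Delta_0$-formula. A number $w$ is \emph{$(\theta,s)$-easy} if there is $d<2^s$ such that for all $j<|w|$
\[
\bit(w,j)=1\iff\theta(j,d).
\]
We call $d$ a \emph{description} of $w$.

\begin{defn}\label{def:hard}
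A $\Delta_0$-formula $W(e,u,w)$ \emph{produces hard strings} if for every $\Delta_0$-formula $\theta(j,d)$ and every $C\in\N$ there are $e,K\in\N$ with the following property. For all sufficiently large $m$ there is $u<2^m$ such that the least $w$ with $W(e,u,w)$ exists, is less than $2^{Km}$, and is not $(\theta,Cm)$-easy.
\end{defn}

\begin{lem}\label{lem:hard}
If \textup{(H1)} holds or $\LINH$ collapses, then some $\Delta_0$-formula produces hard strings.
\end{lem}

\begin{proof}
Assume (H1). Let $W(e,u,w)$ say that $w$ codes an accepting run of the nondeterministic machine $e$ on the string $x$ with $\num(x)=u$. A run is coded by the list of its transitions, each with the symbols scanned. It can be checked in logarithmic space: head positions are obtained by counting, and each symbol scanned is compared with the last content of that cell. So $W$ is $\Delta_0$.

Suppose that $\theta$ and $C$ witness that $W$ does not produce hard strings. Let $\theta'(u,e)$ say that there are $d<2^{C|u|}$ and $\ell\le|u|^2$ such that the number $w$ with bits $\theta(0,d),\ldots,\theta(\ell-1,d)$ satisfies $W(e,u,w)$. By Lemma~\ref{lem:nep}, $\theta'$ is $\Delta_0$.

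Let $e$ be a linear time machine for a problem $Q\in\NLIN$. For some $K$, its runs on inputs of length less than $m$ have at most $Km$ bits. Hence there are infinitely many $m$ such that the least accepting run on each accepted $u<2^m$ is $(\theta,Cm)$-easy. For large such $m$, the formula $\theta'(\cdot,e)$ decides $Q$ on strings of length $m-1$. So $\theta'$ is infinitely often universal for $\NLIN$, a contradiction.

Now assume that $\LINH$ collapses, and take $\lambda$ as in~\eqref{eq:univ}. Let $W(e,u,w)$ say that $w=2^t+x$ for some $x$ and $t$ with
\[
(\langle u,x\rangle+2)^e\le2^t\quad\text{and}\quad\lambda(e,\langle u,x\rangle,2^t).
\]
Given $\theta$ and $C$, let $e$ be the index of the $\Delta_0$-formula which says of $\langle u,x\rangle$ that $|x|=C|u|+2$ and that $x$ is not $(\theta,C|u|)$-easy. By counting, every $u$ has such an $x$. So for $u=2^m-1$ the least $w$ exists and has $O(m)$ bits. Its lowest bits are those of such an $x$, so it is not $(\theta,Cm)$-easy.
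\end{proof}

\sub{A sequence of tests}
For the rest of this section, fix a formula $W$ that produces hard strings, and put
\[
I:=\{x\in\NN\mid x<2^{cn}\text{ for some }c\in\N\}.
\]
Let $\theta_1,\theta_2,\ldots$ list every $\Delta_0$-formula $\theta(j,d)$ infinitely often. For standard $k\ge1$ put
\[
m_k:=\floor{n/2^{k+1}},\qquad r_k:=2^{k+3}.
\]
Let $p_k$ be the least prime above $2^{m_k}$, and let $P_k:=p_1\cdots p_k$ and $P_0:=1$. Then
\[
P_k<2^n,\qquad 2^{3n}<p_k^{r_k},\qquad r_km_k\le4n.
\]

Apply Definition~\ref{def:hard} in $\NN$ to $\theta_k$, $C=k2^{k+2}$ and $m=m_k$. We get a standard $e_k$ and some $u_k<2^{m_k}$ such that the least $w$ with $W(e_k,u_k,w)$ lies in $I$. We denote this $w$ by $h_k$. Then
\begin{equation}\label{eq:hk}
h_k\text{ is not $(\theta_k,kn)$-easy.}
\end{equation}
By saturation there is $a\in\NN$ with $|a|=2n$ that stores, for every standard $k\ge1$, the numbers $e_k$ and $u_k$ in two consecutive blocks of $m_k$ bits starting at position $\floor{2n/2^k}$. These blocks are disjoint. The hull $H(\{a\})$ contains $n$ and all $p_k$ and $h_k$, and it is cofinal in~$I$.

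We use $h_k$ as the key of a function $\tg_k$. Cut $h_k$ into blocks $h_k^{(1)},\ldots,h_k^{(D_k)}$ of $m_k$ bits each. The number $D_k$ of blocks is standard. For $y<2^{3n}$ let $y_1,\ldots,y_{r_k}$ be the digits of $y$ in base $p_k$, and put
\[
\ell_j(y):=\sum_{i=1}^{r_k}j^iy_i,\qquad
\tg_k(y):=\sum_{j=1}^{D_k}h_k^{(j)}\,\ell_j(y)^j\bmod p_k.
\]
A number $x<2^{3n}$ \emph{passes test $k$} if
\[
\floor{x/P_{k-1}}\bmod p_k=\tg_k\big(\floor{x/P_k}\big).
\]
Let $S_k$ be the set of $x<2^{3n}$ that pass the tests $1,\ldots,k$. Each $S_k$ is $\Delta_0$-definable from $a$. A \emph{survivor} is a number that lies in $S_k$ for every standard $k\ge1$.

\begin{lem}\label{lem:tests}\
\begin{enumerate}\itemsep=0pt
\item[(i)] The map $x\mapsto\floor{x/P_k}$ is injective on $S_k$, and $S_k$ meets every interval of length $2^{n+1}$ below $2^{3n}$.
\item[(ii)] There is a $\Delta_0$-formula $\Fail(x,z)$ with parameter $a$ such that for all $x<2^{3n}$ and standard $k\ge1$: if $x\notin S_k$, then $\Fail(x,z)$ for some $z\in I$; and if $\Fail(x,z)$ for some $z<2^{kn}$, then $x\notin S_k$.
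\end{enumerate}
\end{lem}

\begin{proof}
(i) Test $i$ says that $\floor{x/P_{i-1}}=p_iy+\tg_i(y)$ for $y=\floor{x/P_i}$. Going down from $i=k$ to $i=1$, we see that every interval $[yP_k,(y+1)P_k)$ contains at most one element of $S_k$, and exactly one if it lies below $2^{3n}$. Every interval of length $2^{n+1}$ contains such an interval.

(ii) Let $\Fail(x,z)$ say that there is $k\ge1$ with $2^{kn}\le z$ such that the least $w$ with $W(e_k,u_k,w)$ is at most $z$, and $x$ does not pass test $k$ with this key. The primes $p_1,\ldots,p_k$ can be listed by a number below $z$. Once they and the key are known, the test uses only iterated sums, iterated products and divisions. For $z\in I$ the numbers $k$, $r_k$ and $D_k$ are standard, so smaller than $|z|$, and the test runs in space logarithmic in $|z|$. So it can be expressed by a $\Delta_0$-formula that is correct for all $z\in I$. Both claims follow.
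\end{proof}

The next lemma is the argument behind the subspace evasive sets of~\cite{dl}.

\begin{lem}\label{lem:evasive}
Let $\mathbb F$ be a field of characteristic $0$, let $D,r\ge1$, and put $\ell_j(y):=\sum_{i=1}^rj^iy_i$ for $y\in\mathbb F^r$. If $Y\subseteq\mathbb F^r$ is a finite set with more than $D^r$ elements, then
\[
\Big\{g\in\mathbb F^D\ \Big|\ \sum_{j=1}^Dg_j\,\ell_j(y)^j=0\text{ for all }y\in Y\Big\}
\]
has dimension less than $r$.
\end{lem}

\begin{proof}
Otherwise, by Gaussian elimination, this space contains $r$ vectors whose last nonzero entries are at distinct positions $j_1,\ldots,j_r$. By Vandermonde, the forms $z_s:=\ell_{j_s}(y)$ are a system of coordinates on $\mathbb F^r$. On $Y$, each $z_s^{j_s}$ equals a polynomial of total degree less than $j_s$. By induction on the total degree, every polynomial agrees on $Y$ with a linear combination of the monomials $z_1^{i_1}\cdots z_r^{i_r}$ with $i_s<j_s$ for all $s$. Every function on $Y$ is given by a polynomial, so $|Y|\le j_1\cdots j_r\le D^r$.
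\end{proof}

Although $S_k$ is large, a formula that is fixed in advance defines only finite subsets of it. This is the key property of the tests.

\begin{lem}\label{lem:finite}
For every $\Delta_0$-formula $\psi(x,d)$ and every $c\in\N$ there is a standard $k\ge1$ such that for all $d<2^{cn}$: if $X:=\{x<2^{3n}\mid\psi(x,d)\}$ is contained in $S_k$, then $X$ is finite.
\end{lem}

\begin{proof}
Suppose that $k$ is standard and $X\subseteq S_k$ is infinite. We show that $h_k$ is $(\theta,c'n)$-easy, where $\theta$ depends only on $\psi$, and $c'\in\N$ only on $c$. The lemma then follows from~\eqref{eq:hk} by choosing $k\ge c'$ with $\theta_k=\theta$. Write $p$, $r$, $D$ for $p_k$, $r_k$, $D_k$, and put $N:=D^r$. Since $p$ is nonstandard, the integers of $\NN$ modulo $p$ form a field of characteristic $0$.

Take $N+1$ elements of $X$. The product of their differences is less than $2^{3n(N+1)^2}$, hence less than the least common multiple of $1,\ldots,n^2$. So they are pairwise incongruent modulo some $q\le n^2$. Replace each by the least element of $X$ in its residue class. We obtain distinct $x_0,\ldots,x_N\in X$, each defined by one fixed $\Delta_0$-formula from $d$, $2^{3n}$, $q$ and a residue.

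By Lemma~\ref{lem:tests}~(i) the numbers $y^{t}:=\floor{x_t/P_k}$, for $t\le N$, are distinct, and so are their vectors of digits. Each $x_t$ passes test $k$, so the blocks of $h_k$ solve the linear system
\[
\sum_{j=1}^Dg_j\,\ell_j(y^{t})^j\equiv\floor{x_t/P_{k-1}}\pmod p\qquad(t\le N).
\]
By Lemma~\ref{lem:evasive}, the solution becomes unique after adding at most $r$ equations of the form $g_j=h_k^{(j)}$. From all these equations select $D$ that form a system with a matrix $A$ invertible modulo~$p$. By Cramer's rule, $h_k^{(j)}$ is the unique $g<p$ such that
\begin{equation}\label{eq:cramer}
g\cdot\det A\equiv\det A_j\pmod p,
\end{equation}
where $A_j$ is $A$ with its $j$-th column replaced by the right-hand sides.

The description $d'$ of $h_k$ consists of the following data:
\begin{enumerate}\itemsep=0pt
\item[--] $d$, $2^{3n}$, $p$, $P_{k-1}$, $P_k$ and the at most $r$ added values $h_k^{(j)}$;
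\item[--] $m_k$, $r$, $D$, $q$, the $N+1$ residues, and the indices of the added and of the selected equations.
\end{enumerate}
The first group has at most $(c+11)n$ bits, because $rm_k\le4n$. The second has a standard multiple of $\log n$ bits, hence fewer than $n$. So $d'<2^{c'n}$ with $c'$ depending only on $c$.

It remains to decode $d'$ by a formula that does not depend on $k$. Consider the string that lists $d'$, $j$, $g$ and $x_0,\ldots,x_N$. Its length lies between $n$ and $n^2$, and its bits are defined from $d'$, $j$, $g$ by a $\Delta_0$-formula depending only on $\psi$. On this string, one fixed logarithmic space machine tests~\eqref{eq:cramer}. It computes the entries of $A$ and $A_j$ as integers and expands both determinants as sums over permutations. This is a composition of a fixed number of iterated sums, iterated products and divisions. Their outputs have polynomial length, and the permutations can be enumerated in space $\log n$, because $D$, $r$ and $N$ are standard.

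By Lemma~\ref{lem:nep}, the congruence~\eqref{eq:cramer} is therefore expressed by a $\Delta_0$-formula in $d'$, $j$, $g$ that depends only on $\psi$. The formula $\theta$ quantifies over $g<p$ and reads the required bit of~$g$.
\end{proof}

\sub{Filling intervals}
We can now add a point to any nested sequence of intervals without adding a survivor.

\begin{lem}\label{lem:fill}
Let $M\subseteq I$ be a countable hull containing $a$, and let $J_0\supseteq J_1\supseteq\cdots$ be nonempty intervals of $\NN$ with endpoints in $M$. Then there is $b\in\bigcap_{t\in\N}J_t$ such that every survivor in $H(M\cup\{b\})$ belongs to $M$.
\end{lem}

\begin{proof}
Call a subset of $J_0$ \emph{positive} if it is $\Delta_0$-definable over $M$ and meets every $J_t$. Let $E$ be positive, and let $F$ be a function with a $\Delta_0$ graph and bounded by a term, both over $M$. We claim that $E$ has a positive subset on which $F$ takes no survivor outside $M$ as a value.

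Let $\psi(x,d)$ say that $x=F(y)$ for some $y\in E\cap J'$, where $d$ codes the parameters of $E$ and $F$ and the endpoints of an interval $J'\subseteq J_0$. These codes are below $2^{cn}$ for one standard $c$. Choose $k$ according to Lemma~\ref{lem:finite}. If
\[
\{y\in E\mid F(y)\notin S_k\}
\]
is positive, then it is as required. Otherwise it misses some $J_t$, so $F(E\cap J_t)\subseteq S_k$. Then $F(E\cap J_t)$ is finite and hence contained in $M$, so $E\cap J_t$ is as required. This proves the claim.

There are countably many functions $F$. Starting from $J_0$ and applying the claim to each in turn gives a decreasing sequence of positive sets. By saturation, some $b$ lies in all of them and in all $J_t$. Every element of $H(M\cup\{b\})$ is one of the values $F(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paris}]
By Lemma~\ref{lem:hard} the constructions above are available. We build a chain of countable hulls $M_0\subseteq M_1\subseteq\cdots\subseteq I$ with $M_0:=H(\{a\})$. Each step is an application of Lemma~\ref{lem:fill}. So every survivor in the union $M$ belongs to $M_0$.

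For the first step, choose nested intervals below $2^n$ with endpoints in $M_0$, each of nonstandard length, such that the $t$-th interval omits the $t$-th element of $M_0$. This gives $s\in M_1\setminus M_0$ with $s<2^n$. Put
\[
J:=\big[s2^{n+1},(s+1)2^{n+1}\big).
\]
Then $J$ is disjoint from $M_0$, because $s=\floor{x/2^{n+1}}$ for all $x\in J$. Hence
\begin{equation}\label{eq:nosurv}
J\cap M\text{ contains no survivor.}
\end{equation}

The other steps take care of $\Delta_1$-induction. Consider a number $c$ and $\Delta_0$-formulas $\alpha(x,y)$ and $\beta(x,y)$, with $c$ and all parameters in some $M_j$. For $t\in\N$, call $x\le c$ \emph{red at stage $t$} if $\exists y{<}2^{tn}\,\alpha(x,y)$, and \emph{blue at stage $t$} if $\exists y{<}2^{tn}\,\beta(x,y)$. The triple $(\alpha,\beta,c)$ is a \emph{request} if
\begin{enumerate}\itemsep=0pt
\item[--] at some stage $t_0$, the number $0$ is red and $c$ is blue;
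\item[--] at no stage is a number both red and blue, or a red number directly followed by a blue one.
\end{enumerate}

A request determines nested intervals as follows. Start at stage $t_0$ with the pair $(0,c)$. Given a red $l$ and a blue $r>l$ at stage $t$, let $r'$ be the least blue number above $l$, and let $l'$ be the greatest red number below $r'$. The open interval between $l'$ and $r'$ is nonempty, and none of its elements has a color at stage $t$. Continue with the pair $(l',r')$ at stage $t+1$.

These intervals have endpoints in $M_j$. So Lemma~\ref{lem:fill} adds a number below $c$ that has no color at any stage. By the usual bookkeeping, we do this for every request over $M$.

The model $M$ is a hull that is cofinal in $I$, so it satisfies $\Pi_1(\N)+\neg\Omega_1$. Suppose that $I\Delta_1$ fails in $M$. Then there are $\alpha$, $\beta$ and $c$ such that, in $M$, the formula $\exists y\,\alpha(x,y)$ is equivalent to $\neg\exists y\,\beta(x,y)$, holds at $0$, is preserved by successor, and fails at $c$. Since $M$ is $\Delta_0$-elementary in $\NN$, the triple $(\alpha,\beta,c)$ is a request. So $M$ contains a number without a color. It satisfies neither $\exists y\,\alpha$ nor $\exists y\,\beta$ in $M$, a contradiction.

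Finally, by~\eqref{eq:nosurv} and Lemma~\ref{lem:tests}~(ii),
\[
M\models\forall x{\in}J\ \exists z\ \Fail(x,z).
\]
If the witnesses $z$ were bounded in $M$, then $2^{kn}$ would bound them for some standard $k$, in $M$ and hence in $\NN$. Then $J\cap S_k=\emptyset$, contrary to Lemma~\ref{lem:tests}~(i). So $B\Sigma_1$ fails in $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paris}]
If $I\Delta_0$ proves the MRDP theorem, then $\LINH$ collapses, as observed by Wilkie~\cite{wilkie}. It also collapses if it contains $\LINSP$, because $\LINSP$ has a complete problem under linear time reductions. Both assertions now follow from Theorem~\ref{thm:paris}.
\end{proof}

\section{End extensions}\label{sec:end}

In this section we assume (H2). We first find a number whose $\Delta_0$-properties are hard at every scale. From it we derive Theorems~\ref{thm:end} and~\ref{thm:coll}.

\sub{Hard distributions}
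A \emph{$\Sigma_i$-circuit} is a Boolean circuit with oracle gates for a fixed $\Sigma^p_i$-complete problem. Its size is the number of its wires. The following lemma combines the argument of Karp and Lipton~\cite{kl} with a familiar use of the minimax theorem (cf.~\cite{imp}).

\begin{lem}\label{lem:dist}
For every $i$ there are $Q\in\PH$ and $\delta>0$ such that for all sufficiently large $m$ there is a distribution on $\{0,1\}^m$ under which no $\Sigma_i$-circuit of size at most $2^{m^\delta}$ agrees with $Q$ with probability more than $1/2+1/m$.
\end{lem}

\begin{proof}
Take $Q_0$ and $\delta_0$ according to (H2) for $i+3$. Write
\[
x\in Q_0\iff\exists y_1\forall y_2\cdots\ R(x,y_1,\ldots,y_k),
\]
where $R$ is decidable in polynomial time and each $y_j$ has length $|x|^{c-1}$ for some constant $c\ge2$. For large $m$, let the strings of length $m$ encode the tuples $(x,y_1,\ldots,y_j)$ with $j\le k$ and $|x|=\floor{m^{1/c}}$. Such a tuple is in $Q$ if the statement formed with the remaining quantifiers is true. Then $Q\in\PH$. Put $\delta:=\delta_0/(4c)$.

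Suppose that, for infinitely many $m$, the problem $Q$ has a $\Sigma_i$-circuit of size $2^{m^{2\delta}}$ on length $m$. On input $x$, guess a number $m$ with $\floor{m^{1/c}}=|x|$ and a circuit of this size. Check that the circuit agrees with $R$ on all tuples with $j=k$, and that it obeys the recursion for the next quantifier on all tuples with $j<k$. Then evaluate it on the tuple $(x)$. A circuit that passes the check is correct. So we have a $\Sigma_{i+3}$-machine that decides $Q_0$ on infinitely many lengths in time $2^{O(m^{2\delta})}\le2^{|x|^{\delta_0}}$, a contradiction.

Now suppose that the required distribution does not exist for a large $m$. By the minimax theorem there is a distribution on $\Sigma_i$-circuits of size at most $2^{m^\delta}$ that is correct on each input with probability more than $1/2+1/m$. By Hoeffding's inequality, the majority of some $m^4$ of these circuits is correct on all inputs. It has size at most $2^{m^{2\delta}}$, which we have just excluded.
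\end{proof}

The distributions can be chosen with rational probabilities, so the lemma transfers to $\NN$.

\sub{A number that is hard at every scale}
For a standard rational $\rho>0$ put
\[
b_\rho:=2^{\floor{n^\rho}},\qquad B_\rho:=2^{b_\rho}.
\]
Note that $b_\rho^{\,c}\le b_{\rho'}$ for all standard $c$ whenever $\rho<\rho'$.

We consider numbers $a$ that consist of a leading $1$ and $n$ blocks $a_0,a_1,\ldots$ of $n^{|n|}$ bits each. Then $n$, each block $a_t$ and each $b_\rho$ are at most $a$ and $\Delta_0$-definable from $a$. Moreover, $|a|<b_\rho$ for every $\rho$. For a $\Delta_0$-formula $\varphi(x,y)$ and $t\in\N$, let
\[
\tau_{\rho,\varphi,t}\quad\text{be the statement}\quad\varphi(a_t\bmod b_\rho,\ b_\rho).
\]
It is a $\Delta_0$-statement about $a$. We fix a coding of the triples $(\rho,\varphi,t)$ by standard numbers $\langle\rho,\varphi,t\rangle\ge\rho$ with a $\Delta_0$ decoding.

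\begin{lem}\label{lem:a}
There is $a\in\NN$ of the above form such that every $\Delta_0$-formula $\eta(x,z,j)$ has a standard $\varepsilon>0$ with the following property. For all standard positive rationals $\rho$ and $\sigma<\varepsilon\rho$ there are $\varphi$ and $t$ such that
\[
\NN\models\eta\big(a,B_\sigma,\langle\rho,\varphi,t\rangle\big)\leftrightarrow\neg\tau_{\rho,\varphi,t}.
\]
\end{lem}

\begin{proof}
Given $\eta$, choose $i$ such that $\eta$ is decidable in polynomial time with a $\Sigma^p_i$-oracle. Take $Q$ and $\delta$ from Lemma~\ref{lem:dist}, take $\varphi$ and $c$ from~\eqref{eq:pad}, and put $\varepsilon:=\delta/c$.

A \emph{task} is a triple $(\eta,\rho,\sigma)$ with $\sigma<\varepsilon\rho$. To such a task we associate the length $m:=\floor{\floor{n^\rho}^{1/c}}$ and the distribution on $\{0,1\}^m$ from Lemma~\ref{lem:dist}. If $a_t=\num(u)$ with $u\in\{0,1\}^m$, then $\tau_{\rho,\varphi,t}$ holds exactly when $u\in Q$. For each standard $j$, the truth value of $\eta(a,B_\sigma,j)$ is computed from the bits of $a$ by a $\Sigma_i$-circuit of size $2^{O(n^\sigma)}$. Every standard multiple of this size is below $2^{m^\delta}$.Enumerate the tasks. Assign to the $r$-th task, for $r\ge1$, its own set of $r+2$ standard block indices. Say that $\eta$ is \emph{right on $t$} if $\eta(a,B_\sigma,\langle\rho,\varphi,t\rangle)$ and $\tau_{\rho,\varphi,t}$ have the same truth value. We want $a$ such that, for each task, $\eta$ is not right on all of its indices. By saturation it suffices to treat finitely many tasks. Working in $\NN$, choose their blocks independently, each as $\num(u)$ with $u$ drawn from the distribution of its task. Set all other blocks to $0$.

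Consider the $r$-th task and its indices $t_1,\ldots,t_{r+2}$. Let $E_v$ be the event that $\eta$ is right on $t_1,\ldots,t_v$. Fix all blocks except $a_{t_v}=\num(u)$. Then the statements $\tau_{\rho,\varphi,t}$ for $t=t_1,\ldots,t_{v-1}$ have fixed truth values. So a $\Sigma_i$-circuit of size at most $2^{m^\delta}$ can decide from $u$ whether $E_{v-1}$ holds, output the answer of $\eta$ on $t_v$ if it does, and output a fixed bit if it does not. Averaging Lemma~\ref{lem:dist} over the two choices of this bit, and then over the other blocks, we get
\[
\Pr[E_v]+\tfrac12\big(1-\Pr[E_{v-1}]\big)\le\tfrac12+\tfrac1m.
\]
Hence $\Pr[E_v]\le\frac12\Pr[E_{v-1}]+\frac1m$, and so
\[
\Pr[E_{r+2}]\le2^{-r-2}+\tfrac2m<2^{-r-1}.
\]
These probabilities sum to less than $1$ over the tasks, so a suitable $a$ exists.
\end{proof}

\sub{A model without end extensions}
Fix $a$ as in Lemma~\ref{lem:a}. We now work with the initial segment
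\[
I:=\{x\in\NN\mid x<B_{1/k}\text{ for all standard }k\ge1\}.
\]
It contains $a$. It is closed under $x\mapsto x^{|x|}$, because $b_{1/(k+1)}^2\le b_{1/k}$. So $I$ satisfies $\Pi_1(\N)+\Omega_1+B\Sigma_1$.

Let $\beta(\gamma,z)$ be a $\Delta_0$-formula with parameter $a$ that expresses
\[
\gamma\ge1\text{ and }z=2^{2^v},\text{ where $v$ is the greatest number with }v^\gamma\le n.
\]
For standard $k\ge1$, the formula $\beta(k,z)$ defines $B_{1/k}$. For nonstandard $\gamma$, the number defined by $\beta(\gamma,z)$ lies in $I$.

Add constants $c_0,c_1,\ldots$ to the language, and write $c_0$ for the parameter $a$ in formulas. A \emph{condition} is a finite set of $\Pi_1$-sentences that is true in $I$ under some interpretation of the constants that sends $c_0$ to $a$. We count $\Delta_0$-sentences as $\Pi_1$.

\begin{lem}\label{lem:dense}
Let $c$ be a constant, let $\theta$ be a $\Delta_0$-formula with constants, and let $\rho$ be a standard positive rational. For each of the following items, every condition extends to a condition that contains a sentence of the form described. Here $c'$ is some constant.
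\begin{enumerate}\itemsep=0pt
\item[(a)] $\theta(c')$, or $\forall y\,\neg\theta(y)$.
\item[(b)] $\forall x{<}c\,\exists y{<}c'\,\theta(x,y)$, or $\forall y\,\big(c'<c\wedge\neg\theta(c',y)\big)$.
\item[(c)] $c=k$ for some numeral $k$, or $\beta(c,c')$.
\item[(d)] $\bit(c,\langle\rho,\varphi,t\rangle)=1\leftrightarrow\neg\tau_{\rho,\varphi,t}$, for some $\varphi$ and $t$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), (b) and (c), take an interpretation that satisfies the given condition, and let $c'$ be a new constant. Item (a) is then clear, (b) uses that $I$ satisfies $B\Sigma_1$, and (c) uses the above property of $\beta$.

For (d), write the condition as $\forall y\,\chi(c_0,\bar c,y)$, where $\chi$ is $\Delta_0$ and $c$ is among $c_0,\bar c$. Choose $\bar w\in I$ such that $\chi(a,\bar w,y)$ holds for all $y\in I$. The least counterexample $y$ in $\NN$, if there is one, lies outside $I$. Hence for all sufficiently large standard $k$
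\begin{equation}\label{eq:cap}
\NN\models\forall y{<}B_{1/k}\ \chi(a,\bar w,y).
\end{equation}

Let $\eta(x,z,j)$ be the following $\Delta_0$-formula. It takes the tuple $\bar v$ with least code below $z$ that satisfies $\forall y{<}z\,\chi(x,\bar v,y)$. It then says that bit $j$ of the value of $c$ is $1$, where $c_0,\bar c$ have the values $x,\bar v$. This formula does not depend on $k$. So we can choose $k$ so large that~\eqref{eq:cap} holds and $1/k<\varepsilon\rho$, for the $\varepsilon$ that Lemma~\ref{lem:a} assigns to $\eta$.

For $x=a$ and $z=B_{1/k}$ the tuple $\bar v$ exists by~\eqref{eq:cap}. Its code is at most that of $\bar w$, so $\bar v\in I$. It satisfies the condition in $I$, since $I$ lies below $B_{1/k}$. By Lemma~\ref{lem:a} with $\sigma=1/k$, it also satisfies a sentence of the form~(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Choose an increasing sequence of conditions that meets all the countably many instances of Lemma~\ref{lem:dense}. By compactness, its union has a model $M'$ such that $(M',c_0)$ is elementarily equivalent to $(I,a)$. Let $M$ be the set of values of the constants. By (a), $M$ is a $\Sigma_1$-elementary substructure of $M'$.

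So $M$ satisfies all sentences in the conditions, and all $\Pi_2$-sentences true in $(I,a)$. These include $\Pi_1(\N)$ and $\Omega_1$. By (b), $M$ satisfies $B\Sigma_1$. We keep the names $a$, $n$ and $b_\rho$ for the corresponding elements of $M$.

Suppose that $K\models I\Delta_0$ is a proper end extension of $M$. Then $\Delta_0$-formulas are absolute between $M$ and $K$. Take $b\in K\setminus M$, and consider
\[
\{\gamma\in K\mid K\models\exists z{\le}b\ \beta(\gamma,z)\}.
\]
By (c), this set contains every nonstandard element of $M$. It is $\Delta_0$-definable, so it has a least element $k$, which belongs to $M$. If $k$ were nonstandard, then $k-1$ would be in the set too. So $k$ is standard, and $B:=2^{b_{1/k}}$ exists in $K$.

Put $\rho:=1/(k+1)$. Then $b_\rho^{\,c}\le b_{1/k}$ for all standard $c$. By Theorem~\ref{thm:sat}, for all standard $\varphi$ and $t$,
\[
K\models\Sat\big(\code{\varphi},\,a_t\bmod b_\rho,\,b_\rho,\,B\big)\leftrightarrow\tau_{\rho,\varphi,t}.
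\]
The left-hand side is a single $\Delta_0$-formula in $\code{\varphi}$ and $t$. As $2^n$ exists, $I\Delta_0$ proves that every $\Delta_0$-definable set of numbers below $n$ is coded by a number below $2^n$. So there is $x<2^n$ in $K$ such that for all standard $\varphi$ and $t$
\[
K\models\bit(x,\langle\rho,\varphi,t\rangle)=1\leftrightarrow\tau_{\rho,\varphi,t}.
\]
Since $K$ is an end extension, $x\in M$, so $x$ is the value of a constant. This contradicts~(d).
\end{proof}

\sub{A model without collection}
The same number $a$ can be used with increasing scales in place of decreasing ones.

\begin{proof}[Proof of Theorem~\ref{thm:coll}]
Let $M:=H(\{a,B_1,B_2,\ldots\})$. The numbers $B_k$ are cofinal in $M$. So $M$ satisfies $\Pi_1(\N)+\Omega_1$, and $2^{B_1}$ does not exist in $M$.

Let $\Wrong(x,z)$ be the $\Delta_0$-formula with parameter $a$ which says that $z=B_l$ for some integer $l$, and that for some $j=\langle\rho,\varphi,t\rangle<l$ with $\rho$ a positive integer
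\[
\bit(x,j)=1\leftrightarrow\neg\Sat\big(\code{\varphi},\,a_t\bmod b_\rho,\,b_\rho,\,z\big).
\]
For $z\in M$ the number $l$ is standard. As $\rho<l$, Theorem~\ref{thm:sat} shows that $\Sat$ here has the truth value of $\tau_{\rho,\varphi,t}$.

Every $x\in M$ is $\Delta_0$-definable from $a$ and some $B_k$, and bounded by a term in them. So its bits are given by $\eta(a,B_k,j)$ for some $\Delta_0$-formula $\eta$. Apply Lemma~\ref{lem:a} with $\sigma=k$ and an integer $\rho>k/\varepsilon$. It shows that $\Wrong(x,B_l)$ holds for large standard $l$. Thus
\[
M\models\forall x{<}2^n\ \exists z\ \Wrong(x,z).
\]
On the other hand, for every standard $l$ there is a standard $x$ whose first $l$ bits give the correct truth values. For this $x$ there is no witness $z\le B_l$. So $B\Sigma_1$ fails in $M$.
\end{proof}

\section{The role of the hypotheses}

Ko{\l}odziejczyk~\cite{kol} proved that $\LINH=\PH$ implies that $\Pi_1(\N)+\neg\Omega_1$ proves $B\Sigma_1$. So the model of Theorem~\ref{thm:paris} cannot be obtained unconditionally without separating these two classes.

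In that model the standard powers of one element are cofinal. Call a model with this property \emph{short}. For short models, a lower bound on $\ptruth$ of the kind we assumed is necessary. Let $\ptruth_i$ be the restriction of $\ptruth$ to prenex formulas with at most $i$ blocks of bounded quantifiers.

\begin{prop}\label{prop:converse}
If $B\Sigma_1$ fails in a short model of $\Pi_1(\N)$, then $\ptruth_i\notin\paraAC$ for some $i$.
\end{prop}

\begin{proof}
Assume that $\ptruth_i\in\paraAC$ for all $i$. As in~\cite[Section~4.2]{cmy}, for each $i$ there is then a $\Delta_0$-formula $\theta_i$ such that
\begin{equation}\label{eq:thetai}
\N\models\varphi(v)\leftrightarrow\theta_i(v,\code{\varphi})
\end{equation}
for all $\varphi$ with at most $i$ blocks and all $v$ above a bound depending on $\varphi$.

Let $M\models\Pi_1(\N)$ be short, with the powers of $a$ cofinal. We may assume that $a$ is nonstandard. Let $\alpha(x,y,\bar p)$ be $\Delta_0$, let $\bar p,c\in M$, and suppose that for every $k\in\N$ some $x<c$ has no witness $y<a^k$ for $\alpha$. We have to find $x<c$ that has no witness at all.

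Let $\varphi_k(v)$ say that $v$ codes a tuple $(x,a,\bar p)$ such that $\forall y{<}a^k\,\neg\alpha(x,y,\bar p)$. In prenex form these formulas have a number $i$ of blocks that does not depend on $k$. The instances of~\eqref{eq:thetai} are true $\Pi_1$-sentences, so they hold in $M$ for nonstandard $v$. The map $k\mapsto\code{\varphi_k}$ is computable, so on standard $k$ it is $\Delta_0$-definable with $a$ as a bound.

Hence there is a single $\Delta_0$-formula $\theta(x,k)$ with parameters which, for standard $k$, says that $x$ has no witness below $a^k$. For every standard $l$,
\[
M\models\exists x{<}c\ \forall k{<}l\ \theta(x,k).
\]
By overspill this holds for a nonstandard $l$, and the corresponding $x$ has no witness in $M$.
\end{proof}

So the lower bound of~\cite{cmy}, if it held at a fixed level of the hierarchy, would be close to exactly what is needed to separate $I\Delta_1$ from $B\Sigma_1$ in short models. Two gaps remain between Theorem~\ref{thm:paris} and Proposition~\ref{prop:converse}. Hypothesis (H1) asks for hardness at almost all lengths, and it asks for it at the first level. We do not know whether either can be avoided.

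We also do not know whether Theorem~\ref{thm:end} holds unconditionally. Together with~\cite{wp}, it shows that a positive solution of the end extension problem has two consequences. Hypothesis (H2) fails, so on infinitely many lengths every problem in $\PH$ is solved by $\Sigma_i$-machines, for one fixed $i$, in time $2^{m^\delta}$ for each $\delta>0$. Yet $I\Delta_0$ does not prove that the hierarchy of bounded formulas collapses.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{adam} Z.~Adamowicz. A contribution to the end-extension problem and the $\Pi_1$ conservativeness problem. \emph{Annals of Pure and Applied Logic}, 61:3--48, 1993.

\bibitem{akp} Z.~Adamowicz, L.~A.~Ko{\l}odziejczyk and J.~Paris. Truth definitions without exponentiation and the $\Sigma_1$ collection scheme. \emph{Journal of Symbolic Logic}, 77(2):649--655, 2012.

\bibitem{arora} S.~Arora and B.~Barak. \emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.

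\bibitem{cmy} Y.~Chen, M.~M\"uller and K.~Yokoyama. A parameterized halting problem, $\Delta_0$ truth and the MRDP theorem. arXiv:2211.06121, 2022.

\bibitem{ck} P.~Clote and J.~Kraj\'{\i}\v{c}ek. Open problems. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, pages 1--19. Oxford University Press, 1993.

\bibitem{dl} Z.~Dvir and S.~Lovett. Subspace evasive sets. In \emph{Proceedings of STOC 2012}, pages 351--358.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{hab} W.~Hesse, E.~Allender and D.~A.~M.~Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{Journal of Computer and System Sciences}, 65(4):695--716, 2002.

\bibitem{imp} R.~Impagliazzo. Hard-core distributions for somewhat hard problems. In \emph{Proceedings of FOCS 1995}, pages 538--545.

\bibitem{kab} V.~Kabanets. Easiness assumptions and hardness tests: trading time for zero error. \emph{Journal of Computer and System Sciences}, 63(2):236--252, 2001.

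\bibitem{kl} R.~M.~Karp and R.~J.~Lipton. Some connections between nonuniform and uniform complexity classes. In \emph{Proceedings of STOC 1980}, pages 302--309.

\bibitem{kol} L.~A.~Ko{\l}odziejczyk. End-extensions of models of weak arithmetic from complexity-theoretic containments. \emph{Journal of Symbolic Logic}, 81(3):901--916, 2016.

\bibitem{lessan} H.~Lessan. \emph{Models of Arithmetic}. PhD thesis, University of Manchester, 1978.

\bibitem{nep} V.~A.~Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. \emph{Soviet Mathematics Doklady}, 11:1462--1465, 1970.

\bibitem{pd} J.~Paris and C.~Dimitracopoulos. Truth definitions for $\Delta_0$ formulae. In \emph{Logic and Algorithmic}, Monographies de L'Enseignement Math\'ematique 30, pages 317--329, 1982.

\bibitem{pk} J.~Paris and L.~Kirby. $\Sigma_n$-collection schemas in arithmetic. In \emph{Logic Colloquium '77}, pages 199--209. North-Holland, 1978.

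\bibitem{slaman} T.~A.~Slaman. $\Sigma_n$-bounding and $\Delta_n$-induction. \emph{Proceedings of the American Mathematical Society}, 132(8):2449--2456, 2004.

\bibitem{thapen} N.~Thapen. A note on $\Delta_1$ induction and $\Sigma_1$ collection. \emph{Fundamenta Mathematicae}, 186:79--84, 2005.

\bibitem{wilkie} A.~J.~Wilkie. Applications of complexity theory to $\Sigma_0$-definability problems in arithmetic. In \emph{Model Theory of Algebra and Arithmetic}, Lecture Notes in Mathematics 834, pages 363--369. Springer, 1980.

\bibitem{wp} A.~J.~Wilkie and J.~Paris. On the existence of end extensions of models of bounded induction. In \emph{Logic, Methodology and Philosophy of Science VIII}, pages 143--161. North-Holland, 1989.

\bibitem{wrathall} C.~Wrathall. Rudimentary predicates and relative computation. \emph{SIAM Journal on Computing}, 7(2):194--209, 1978.

\end{thebibliography}

\end{document}
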